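# The minimal vortex and the critical rotation frequency of the pion superfluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the rotation frequency at which the pion condensate acquires its first vortex, using leading order chiral perturbation theory in the rotating frame. The isospin chemical potential is any constant $\mu_I>m_\pi$, and no ansatz is imposed on the $SU(2)$ field. We prove that an axially symmetric unit vortex has the least free energy for its boundary values. In a cylinder of large radius $R$ we prove that $\mu_IR^2\Omega_c=\ln(R/\xi)+c+o(1)$, where $\xi$ is explicit and $c$ is fixed by an ordinary differential equation. Closed-form bounds give $c$ within $\pm0.035$ for $\mu_I\le1.2\,m_\pi$. The vortex binds infinitely many neutral pion modes.

## I. Introduction

Cold QCD at nonzero isospin chemical potential is one of the few forms of dense hadronic matter that can be treated from first principles. For $\mu_I>m_\pi$ charged pions condense. The transition is described by chiral perturbation theory ($\chi$PT) [1] and has been observed on the lattice [2]. Since the condensate breaks a $U(1)$ symmetry, it should respond to rotation by forming quantized vortices. One would like to know which vortex is the cheapest, and at which frequency it enters the ground state.

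Magnetic vortices have been computed numerically in $\chi$PT with an axial ansatz [3], and so have rotating baryonic vortices in the chiral limit [4]. For a pion gas with quartic interaction, Voskresensky obtained $\Omega_c\simeq\ln(R/r_0)/\mu R^2$ with logarithmic accuracy, where $r_0$ is the core size [5]. The closest work is that of Canfora, Garrido, Mannarelli and Neira [6]. They derive a Bogomol'nyi–Prasad–Sommerfield (BPS) bound in the sector without neutral pions, and saturate it by tuning $\mu_I$, either to the system size or point by point. They then estimate $\Omega_c$ from the energy of the nonrotating configuration. The treatment in the rotating frame, and the question of whether their configurations are minima, are left open.

Rigorous results exist for other models. Critical frequencies in Gross–Pitaevskii theory were derived by Serfaty and by Ignat and Millot [7]. Minimality of the Ginzburg–Landau vortex is due to Mironescu in the plane [8], and was recently proved in the disc [9]. For sphere-valued fields with an easy-plane potential, vortex asymptotics and local minimality are known [10]. These results do not cover $\chi$PT, where the target is $S^3$, the vacuum circle is not an equator, and rotation enters relativistically.

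Here we solve the problem in $\chi$PT without tuning and without an ansatz. Write $\mu=\mu_I$, $m=m_\pi$, fix $\mu>m>0$, and set
$$
k=\frac{\mu^2-m^2}{\mu^2+m^2},\qquad \xi=\frac1{\mu\sqrt k},\qquad \rho_0=1-\frac{m^4}{\mu^4}. \tag{1}
$$

**Result 1.** *The field equations have an axially symmetric vortex solution $u_*$ of unit winding. In every disc centered on its axis, it is the unique minimizer of the free energy among all $SU(2)$ fields with the same boundary values. Its free energy per unit length within radius $R$, relative to the homogeneous condensate, is*
$$
\pi f_\pi^2\rho_0\left[\ln(R/\xi)+c(k)+O(R^{-2})\right]. \tag{2}
$$

**Result 2.** *In a rotating cylinder the homogeneous condensate is the ground state, among all $SU(2)$ fields, up to a frequency $\Omega_c$ that obeys*
$$
\mu R^2\,\Omega_c=\ln(R/\xi)+c(k)+o(1),\qquad R\to\infty, \tag{3}
$$
*where*
$$
0.719+0.683\,k\le c(k)\le0.750+0.864\,k. \tag{4}
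$$
*When $\Omega>\Omega_c$ and $\mu R^2(\Omega-\Omega_c)$ stays bounded, the ground state has one unit vortex near the axis, and its angular momentum per unit isospin tends to $1$.*

We also obtain explicit bounds on $\Omega_c$ for every $R$. The proof of Result 1 starts from Mironescu's idea of weighting the virial identity by the vortex profile. The new step, required by the curved target, is a convexity property in the logarithm of the chiral condensate. The proof of Result 2 follows the vortex-counting strategy of Ref. [7].

Section II sets up the rotating problem and Sec. III the field equations. The vortex is constructed in Sec. IV and compared with arbitrary configurations in Sec. V. The critical frequency is derived in Sec. VI, and we conclude in Sec. VII. An auxiliary estimate is proved in the Appendix. We use $\hbar=1$ and unit speed of light.

## II. Theoretical setup

We write $U=\sigma+i\boldsymbol\tau\cdot\boldsymbol\pi$ as a unit vector $u=(\sigma,\pi_0,\psi)\in S^3$, with $\psi=\pi_1+i\pi_2$. The leading order Lagrangian is
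$$
\mathcal L=\frac{f_\pi^2}{2}\left(|\dot u|^2-|\nabla u|^2+2m^2\sigma\right). \tag{5}
$$
As in Ref. [6], the temperature is zero, electroweak interactions are neglected, and the system fills a cylinder of radius $R$. No condition is imposed at the wall. The rotation frequency satisfies $0\le\Omega<1/R$.

Let $Ju=(0,0,i\psi)$. The isospin is $N_I=-f_\pi^2\int\dot u\cdot Ju$ and the angular momentum is $L_z=-f_\pi^2\int\dot u\cdot\partial_\varphi u$. With $X=\mu J+\Omega\partial_\varphi$,
$$
H-\mu N_I-\Omega L_z=\frac{f_\pi^2}{2}\int d^3x\left(|\dot u+Xu|^2-|Xu|^2+|\nabla u|^2-2m^2\sigma\right). \tag{6}
$$
The minimum over $\dot u$ is at $\dot u=-Xu$, that is, for fields static in the rotating frame. Dependence on $z$ only adds $|\partial_zu|^2$, so we may minimize on a cross section $B_R$. Up to a constant, the free energy per unit length in units of $f_\pi^2/2$ is
$$
G_\Omega[u]=E[u;B_R]-\int_{B_R}\left(2\mu\Omega\,j+\Omega^2|\partial_\varphi u|^2\right),\qquad j=\mathrm{Im}(\bar\psi\,\partial_\varphi\psi). \tag{7}
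$$
Here, with $\sigma_0=m^2/\mu^2$,
$$
E[u;B_R]=\int_{B_R}\left(|\nabla u|^2+W\right),\qquad W=\mu^2\left[(\sigma-\sigma_0)^2+\pi_0^2\right]. \tag{8}
$$
All fields with finite $E$ are admitted.

### A. Homogeneous phase

The homogeneous condensate has $\sigma=\sigma_0=\cos\alpha_0$, $\pi_0=0$ and $|\psi|^2=\rho_0$, so that $k=\tan^2(\alpha_0/2)$. It has $G_\Omega=0$ for every $\Omega$. We define
$$
\Omega_c=\sup\{\Omega<1/R:\ G_\Omega[u]\ge0\text{ for all }u\}. \tag{9}
$$
For any other field, $G_\Omega[u]$ is concave in $\Omega$ and positive at $\Omega=0$. Hence the homogeneous condensate is the only ground state below $\Omega_c$, and it is not a ground state above $\Omega_c$.

## III. Inhomogeneous phases

Let $\Sigma=(\sigma^2+\pi_0^2)^{1/2}$ and $\tilde u=(\Sigma,0,\psi)$. Since $|\nabla\tilde u|\le|\nabla u|$ and $W=\mu^2(\Sigma-\sigma_0)^2+2m^2(\Sigma-\sigma)$,
$$
E[u]\ge E[\tilde u]+2m^2\int(\Sigma-\sigma). \tag{10}
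$$
Thus neutral pions and negative values of $\sigma$ always cost energy. For $\pi_0=0$ we write $\sigma=\cos\alpha$ and $\psi=e^{i\Phi}\sin\alpha$. The field equations of $E$ are
$$
-\nabla^2\psi=\lambda\psi,\qquad-\nabla^2\sigma=(\lambda-\mu^2)\sigma+m^2,\qquad\lambda=|\nabla u|^2+\mu^2\sigma(\sigma-\sigma_0). \tag{11}
$$
In particular,
$$
\nabla^2\alpha-\sin\alpha\cos\alpha\,(\nabla\Phi)^2=\sin\alpha\,(m^2-\mu^2\cos\alpha). \tag{12}
$$

The BPS profiles of Ref. [6] make the left side of Eq. (12) vanish, but not the right side. This remains true for their local tuning $\mu^2=2m^2/(1+\cos\alpha)$, which turns the right side into $m^2\sin\alpha\tan^2(\alpha/2)$. That tuning cancels the potential but not its derivative with respect to $\alpha$. These profiles are therefore not stationary, and a different solution is needed.

From now on $t=\ln r$, a prime means $d/dt$, and $\langle\cdot\rangle$ is the average over $\varphi$. Define
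$$
A(t)=\left\langle|u_t|^2-|u_\varphi|^2-e^{2t}W\right\rangle .
$$
Multiplying Eq. (11) by $u_t$ gives the virial identity for any smooth solution:
$$
A'=-2e^{2t}\langle W\rangle,\qquad A=-\frac1\pi\int_{B_r}W. \tag{13}
$$

## IV. Single vortex

### A. Radial profile

For $\Phi=\varphi$ and $\alpha=\alpha(t)$, the field equations reduce to
$$
\mathcal E[\alpha]\equiv\alpha''-h\sin\alpha=0,\qquad h=\cos\alpha-\mu^2e^{2t}(\cos\alpha-\sigma_0). \tag{14}
$$
For each $a>0$ there is one solution with $\alpha=ar+O(r^3)$, depending continuously on $a$. Call $a$ *high* if $\alpha$ reaches $\alpha_0$ with $\alpha'>0$ throughout, and *low* if $\alpha'$ vanishes while $\alpha\le\alpha_0$.

At a first zero of $\alpha'$ we have $h\le0$, which forces $\alpha<\alpha_0$. There $\alpha'$ changes sign, because $h=0$ would give $\alpha'''=\sin\alpha\,\partial_th<0$. The high and low sets are therefore open and disjoint.

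Neither set is empty. As $a\to\infty$, $\alpha(r/a)$ tends to $2\arctan(r/2)$, which crosses $\alpha_0$. As $a\to0$, $\alpha/a$ tends to a multiple of the Bessel function $J_1(r\sqrt{\mu^2-m^2})$, which turns over. Hence some $a$ is neither high nor low. Its solution $\alpha_*$ satisfies $\alpha_*'>0$ and $\alpha_*<\alpha_0$ for all $t$. The limit of $\alpha_*$ is $\alpha_0$, since otherwise $\alpha_*''\to-\infty$.

The difference $\beta=\alpha_0-\alpha_*$ obeys
$$
(-\nabla^2+M^2)\beta=r^{-2}\sin\alpha_*\cos\alpha_*,\qquad M^2(r)\to\mu^2\rho_0 .
$$
The maximum principle, with barriers $C_1r^{-2}\pm C_2r^{-4}$, gives $r^2\beta\to\sigma_0/(\mu^2\sqrt{\rho_0})$. This means that $h\to0$. Consequently
$$
\alpha_0-\alpha_*=O(r^{-2}),\qquad\alpha_*''\to0,\qquad\alpha_*'\to0,\qquad A_*\to-\rho_0. \tag{15}
$$
A star always refers to $u_*=(\cos\alpha_*,0,e^{i\varphi}\sin\alpha_*)$. By Eq. (15),
$$
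\frac{E[u_*;B_R]}{2\pi\rho_0}=\frac1{\rho_0}\int_{-\infty}^{\ln R}\!dt\left(\alpha_*'^2+\sin^2\alpha_*+e^{2t}W_*\right)=\ln\frac R\xi+c+O(R^{-2}). \tag{16}
$$
This defines $c$ and gives Eq. (2). By scaling, $c$ depends only on $k$.

### B. Bound neutral pions

The charged condensate fills the whole system, but the vortex does confine neutral pions. Their linear fluctuations decouple. At $\Omega=0$ their squared frequencies form the spectrum of $\mathcal O=-\nabla^2+\mu^2-\lambda_*$. Equation (11) states that
$$
\mathcal O\sigma_*=m^2,\qquad\mathcal O\psi_*=\mu^2\psi_*. \tag{17}
$$
Since $0<\sigma_*\le1$, the first relation gives $\mathcal O\ge m^2/\sigma_*\ge m^2$. The second supplies a nodeless solution at the threshold $\mu^2$ in the partial wave $l=1$. Hence there are no levels below $\mu^2$ for $|l|\ge1$.

The second relation and Eq. (15) also give $r^2\lambda_*\to1$. In the $s$ wave, the quadratic form of $\mathcal O-\mu^2$ is proportional to $\int(\chi'^2-r^2\lambda_*\chi^2)\,dt$. It can be made negative on each of infinitely many disjoint intervals of $t$. The vortex therefore binds infinitely many neutral pion modes, with frequencies between $m$ and $\mu$. Similar inverse-square towers are known for fermions on a vortex and for Gross–Pitaevskii core waves [11].

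## V. More general vortex configurations

### A. A monotone quantity

**Lemma.** *Let $u=(\sigma,0,\psi)$ be a smooth solution of Eq. (11) in the plane, with $\sigma\ge\sigma_0$, $\psi(0)=0$ and $\int W\le\pi\rho_0$. Then $u=u_*$, up to a constant phase and a reflection.*

*Proof.* Let $q=\ln\sigma\le0$. From Eq. (11),
$$
\nabla^2q=-|\nabla u|^2-|\nabla q|^2+\mu^2(\sigma-\sigma_0)(\sigma^{-1}-\sigma). \tag{18}
$$
Introduce $w=1/\sin^2\alpha_*$ and $p=\alpha_*'\cot\alpha_*>0$, so that $w'=-2pw$. Add $(wA)'$, computed from Eq. (13), to $2pw\langle q\rangle''$, computed from Eq. (18). The terms in $|u_\varphi|^2$ cancel. Using
$$
|u_t|^2=\alpha_t^2+|\psi|^2\Phi_t^2,\qquad2\alpha_t^2+q_t^2=q_t^2\coth|q|,
$$
we obtain
$$
(wA)'+2pw\langle q\rangle''+w\langle Q(t,q,q_t)\rangle=-2pw\left\langle2|\psi|^2\Phi_t^2+q_\varphi^2\right\rangle, \tag{19}
$$
where
$$
\begin{aligned}
Q(t,q,y)&=2p\,y^2\coth|q|-e^{2t}P,\\
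P&=2\mu^2\left[p(\sigma-\sigma_0)(\sigma^{-1}-\sigma)-(1-p)(\sigma-\sigma_0)^2\right].
\end{aligned} \tag{20}
$$
The solution is analytic, so the zeros of $\psi$ form a null set and can be ignored.

The function $Q$ is jointly convex in $(q,y)$ for $\ln\sigma_0\le q<0$. Its first term is a square divided by the positive concave function $\tanh|q|$. For the second term,
$$
\partial_q^2P=\mu^2\left[-8\sigma^2+(4-2p)\sigma_0\sigma-2p\sigma_0/\sigma\right]\le-4\mu^2\sigma_0^2 .
$$

For a radial profile $\alpha(t)$ with $\Phi=\varphi$ that need not solve Eq. (14), the same computation gives
$$
(wA)'+2pw\,q''+wQ=2w\,(\alpha'-p\tan\alpha)\,\mathcal E[\alpha]. \tag{21}
$$
Both factors on the right vanish at $\alpha_*$. Hence $\int(2pwq''+wQ)\,dt$ is stationary at $q_*$ under variations of compact support:
$$
w\,\partial_qQ_*=(w\,\partial_yQ_*)'-(2pw)''. \tag{22}
$$

Now subtract from Eq. (19) the same identity for $u_*$, and bound $Q$ from below using its tangent plane at $(q_*,q_*')$. By Eq. (22), the terms linear in $\delta=\langle q\rangle-q_*$ form a total derivative. Since $\partial_yQ_*=-4p^2(1+\sigma_*^{-2})$, the quantity
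$$
Y=w\left[A-A_*+2p\,\delta'-\left(2p'+4p^2\sigma_*^{-2}\right)\delta\right] \tag{23}
$$
satisfies
$$
Y'\le-2w\left\langle\mu^2\sigma_0^2e^{2t}(q-q_*)^2+2p|\psi|^2\Phi_t^2+p\,q_\varphi^2\right\rangle\le0. \tag{24}
$$

As $r\to0$ we have $w=O(r^{-2})$, while $p-1$, $p'$ and $\sigma_*-1$ are $O(r^2)$. Because $\psi(0)=0$, Eq. (13) gives $A-A_*=O(r^4)$. Moreover $\delta=br^2+O(r^3)$ and $\delta'=2br^2+O(r^3)$ for some constant $b$. The terms of order $r^2$ in the bracket of Eq. (23) cancel, so $Y\to0$.

As $r\to\infty$, Eq. (15) gives $p,p'\to0$. Since $\delta$ is bounded, $\delta'\to0$ along some sequence of radii. The hypothesis on $\int W$ means that $A\ge-\rho_0$, whereas $A_*\to-\rho_0$. Along that sequence, therefore, $\liminf Y\ge0$.

It follows that $Y\equiv0$. Equation (24) then gives $q=q_*$ and $\Phi_t=0$, that is, $\psi=e^{i\Phi(\varphi)}\sin\alpha_*$. This is differentiable at the origin only if $\Phi=\pm\varphi+\text{const}$. $\square$

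### B. Sharp free-energy bound

We now prove Result 1. Let $u_R$ minimize $E$ on $B_R$ with boundary value $(\sigma_0,0,\sqrt{\rho_0}\,e^{i\varphi})$. By Eq. (10), it has $\pi_0=0$ and $\sigma\ge0$. Replacing $\alpha$ by $\min(\alpha,\alpha_0)$ does not raise $E$, so we may take $\sigma\ge\sigma_0$.

Then $\psi$ ranges in a fixed disc. There the energy density is a uniformly elliptic quadratic form in $\nabla\psi$ with analytic coefficients, plus a bounded term. The regularity theory of two-dimensional minimizers [12] gives interior analyticity, and bounds on derivatives up to the boundary that are uniform for large $R$.

Evaluating Eq. (13) at the wall gives
$$
\frac1\pi\int_{B_R}W+\frac R{2\pi}\oint_{\partial B_R}|\partial_ru_R|^2=\rho_0. \tag{25}
$$
Because of its winding, $\psi$ vanishes at some point $\boldsymbol r_R$.

The distance from $\boldsymbol r_R$ to the wall diverges with $R$. Otherwise a subsequence, recentered at $\boldsymbol r_R$, would converge to a solution in a half plane. On the edge this solution would be constant, with $W=0$, and by Eq. (25) its normal derivative would vanish. Its extension by that constant would be a $C^1$ solution in the plane, hence analytic, hence constant. This contradicts the presence of a zero of $\psi$.

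A recentered subsequence thus converges locally in $C^2$ to a solution in the whole plane. As a $C^1$ limit of minimizers, this solution minimizes $E$ in every disc. It has $\psi(0)=0$ and $\sigma\ge\sigma_0$, and Eq. (25) gives $\int W\le\pi\rho_0$. By the Lemma it is $u_*$, up to symmetries. Hence, for every $R$,
$$
E[u;B_R]\ge E[u_*;B_R]\qquad\text{whenever }u=u_*\text{ on }\partial B_R. \tag{26}
$$
If equality holds, the extension of $u$ by $u_*$ is a minimizer in any larger disc. It is therefore analytic, and equals $u_*$ everywhere. This proves Result 1.

## VI. Free energy and critical rotation frequency

### A. Bounds for any radius

An integration by parts gives $\int j=\int(R^2-r^2)\det\nabla\psi$. Since $2|\det\nabla\psi|\le|\nabla u|^2$,
$$
G_\Omega\ge\int|\nabla u|^2\left[1-\mu\Omega(R^2-r^2)-\Omega^2r^2\right].
$$
This is nonnegative for $\mu R^2\Omega\le1$ and $\Omega R\le1$.

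For an upper bound, put $x=(\sigma-\sigma_0)/(1-\sigma_0)$. Then
$$
\sin^2\alpha=\rho_0(1-x)(1+kx),\qquad W=\rho_0x^2/\xi^2 .
$$
Take the trial vortex $\Phi=\varphi$, $x=1/(1+r^2/\xi^2)$, and let $y=R^2/\xi^2$. Using $dt=-dx/[2x(1-x)]$, one finds $E/2\pi\rho_0\le\frac12\ln(1+y)+c_+$, with
$$
c_+=\frac{1+k}2+\frac{(1+k)^2}2\int_0^1\frac{x\,dx}{1+kx}. \tag{27}
$$
Also $\int j\ge\rho_0\int(1-x)=\pi\rho_0R^2[1-y^{-1}\ln(1+y)]$. Therefore, for every $R$,
$$
\min(1,\mu R)\le\mu R^2\Omega_c\le\frac{\frac12\ln(1+y)+c_+}{1-y^{-1}\ln(1+y)}. \tag{28}
$$
In particular $\Omega_c$ decreases at least as fast as $R^{-2}\ln R$. The estimate of Ref. [6] decreases only as $1/\ln R$.

### B. Large systems

Let $\Lambda=\mu R^2\Omega$. For $u_*$, Eq. (15) gives $\int j=\pi\rho_0R^2+O(\ln R)$. Together with Eq. (16), this proves the inequality "$\le$" in Eq. (3). For the converse we must control all fields.

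Rescale $B_R$ to the unit disc and set
$$
v=\frac\psi{\sqrt{\rho_0}},\qquad\varepsilon=\frac\xi{\sqrt2R},\qquad\ell=\ln\frac1\varepsilon,\qquad e=\frac E{2\pi\rho_0},\qquad\mathcal J=\frac1\pi\int\mathrm{Im}(\bar v\,\partial_\varphi v).
$$
From $\Sigma^2-\sigma_0^2=\rho_0(1-|v|^2)$ we get $W\ge\rho_0(1-|v|^2)^2/\xi^2$. Hence, in any region,
$$
e\ge e_{\rm GL}\equiv\frac1{2\pi}\int\left[|\nabla v|^2+\frac{(1-|v|^2)^2}{2\varepsilon^2}\right]. \tag{29}
$$

Fix $M_0>0$, and suppose that $\Lambda\le\ell+M_0$ and $G_\Omega[u]<0$. We may take $u$ smooth, since smooth maps are dense in two dimensions [13]. Below, $C$ denotes constants independent of $R$ and $u$. Equation (7) gives $(1-\Omega^2R^2)e<\Lambda\mathcal J$. Here $\Omega R=O(\varepsilon\ell)$, and $|\mathcal J|\le C\sqrt e$ because $v$ is bounded. Thus
$$
e\le C\ell^2,\qquad0<e\le2\Lambda\mathcal J,\qquad e\le\Lambda\mathcal J+o(1). \tag{30}
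$$

We use the vortex-ball and Jacobian estimates, Theorems 4.1 and 6.1 of Ref. [14], in the following form. Let $e_{\rm GL}\le C\ell^2$, with $\varepsilon$ small, and let $\ell^{-6}\le\bar r\le1/2$. Then there are finitely many disjoint closed discs, with centers $a_i$ and radii summing to $\bar r$, such that:

- **(a)** Outside the discs, and farther than $\varepsilon$ from the wall, $\big||v|-1\big|\le\varepsilon^{1/8}$.
- **(b)** Let $d_i$ be the winding of $v$ around the $i$th disc, set to zero if the disc comes within $\varepsilon$ of the wall. Then $D=\sum|d_i|\le C\ell$. If $D\ne0$, the discs carry at least $D[\ell+\ln(\bar r/D)-C]$ of $e_{\rm GL}$.
- **(c)** $\mathcal J=\sum d_i(1-|a_i|^2)+O(\bar r\ell^2)$.

By (a), a circle of radius $s$ and winding $n$ that avoids the discs and the wall layer contributes at least $(1-2\varepsilon^{1/8})n^2\,ds/s$ to $e$. In a concentric family of circles, those that meet the discs have radii in a set of length at most $2\bar r$.

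We choose $\bar r=\ell^{-6}$ and put $\eta=\ell^{-1/4}$.

**There is at least one vortex.** If $D=0$, then (c) and Eq. (30) give $e\le C\ell^{-3}$. For such small energies $|\mathcal J|\le C\sqrt\varepsilon\,e$, as shown in the Appendix. This contradicts $0<e\le2\Lambda\mathcal J$.

**The vortices are few, positive and central.** Let $D_b$ be the sum of $|d_i|$ over the discs with $d_i<0$ or $|a_i|>\eta$. By (c) and Eq. (30),
$$
e\le(\ell+M_0)(D-\eta^2D_b)+o(1).
$$
The discs carry at least $D(\ell-C\ln\ell)$. Circles about the origin that avoid them, with $\eta<s<1/2$, have winding at least $D-2D_b$. Comparing the two estimates,
$$
\sqrt\ell\,D_b+\tfrac15\,[\max(D-2D_b,0)]^2\ln\ell\le CD\ln\ell. \tag{31}
$$
The first term gives $D_b=o(D)$. The second then gives $D\le C$. Since $D_b$ is an integer, $D_b=0$.

**There is only one.** Take a second family of discs, with total radius $\eta$. Some circle about the origin with $1/2<s<3/4$ avoids both families, and its winding is $D$. The second family therefore has total degree $D'\ge D$. By (b), it carries at least $D(\ell+\ln\eta)-C$.

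The circles with $\eta<s<1/2$ that avoid both families have winding $D$ and add at least $D^2\ln(1/\eta)-C$. Hence
$$
D\ell+(D^2-D)\ln(1/\eta)-C\le e\le D(\ell+M_0)+o(1),
$$
which forces $D=1$. Let $a$, with $|a|\le\eta$, be the center of the only disc of the first family with nonzero degree. From (c) and Eq. (30),
$$
\mathcal J=1+o(1),\qquad e\le\Lambda+o(1). \tag{32}
$$

**Its energy is at least that of $u_*$.** By Eq. (10), we may estimate $e$ from below using $\tilde u$. Call a radius $s\in[2\bar r,1-2\eta]$ *good* if the circle of radius $s$ about $a$ avoids the first family. Such a circle has winding one. Write its contribution to $e$ as $\kappa(s)\,ds/s$, so that $\kappa\ge1-2\varepsilon^{1/8}$.

The good radii have logarithmic measure $\ln(1/\bar r)+O(1)$. The discs carry at least $\ell+\ln\bar r-C$, and $e\le\ell+C$. Therefore
$$
\int_{\rm good}\left(\kappa-1+2\varepsilon^{1/8}\right)\frac{ds}s\le C .
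$$
The good radii in $[\ell^{-3},1/4]$ have diverging logarithmic measure, so one of them, $s_0$, has $\kappa(s_0)=1+o(1)$.

Let $\theta$ be the polar angle about $a$. On the circle $s_0$, property (a) gives $\alpha\to\alpha_0$ uniformly, and $\langle\Phi_\theta\rangle=1$. Then $\kappa(s_0)\to1$ implies
$$
\langle\alpha_\theta^2\rangle+\langle(\Phi_\theta-1)^2\rangle+s_0^2R^2\langle W\rangle\to0 .
$$
On the annulus $s_0<s<2s_0$, interpolate $(\alpha,\Phi)$ linearly between these values and those of $u_*$ at physical radius $2s_0R$, with a suitable constant phase. Since $W$ is comparable to $(\alpha-\alpha_0)^2$ there and $s_0R\to\infty$, the annulus contributes $\ln2+o(1)$.

Applying Eqs. (26) and (16) to the glued field, the region $s<s_0$ carries at least $\ln(s_0R/\xi)+c-o(1)$. The good circles with $s>s_0$ add $\ln(1/s_0)-o(1)$, because the omitted radii have logarithmic measure at most $2\bar r/s_0\to0$. With Eq. (32),
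$$
\Lambda\ge e-o(1)\ge\ln(R/\xi)+c-o(1). \tag{33}
$$
No field has $G_\Omega<0$ below this value, which completes the proof of Eq. (3).

The argument applies to every field with $G_\Omega<0$ and $\Lambda\le\ell+M_0$, and so to the ground states just above $\Omega_c$. Per unit length,
$$
L_z=f_\pi^2\int\left(\mu j+\Omega|\partial_\varphi u|^2\right),\qquad N_I=f_\pi^2\int\left(\mu|\psi|^2+\Omega j\right).
$$
By Eqs. (29) and (30), the terms proportional to $\Omega$ are negligible and $\int|\psi|^2=\pi R^2\rho_0[1+o(1)]$. Hence $L_z/N_I=\mathcal J+o(1)\to1$.

### C. The core constant

Equations (3) and (28) give $c\le c_+$. The function $c_+(k)$ is convex, with $c_+(0)=3/4$ and $c_+(1)=3-2\ln2$. Its chord gives the upper bound in Eq. (4).

For the lower bound we complete a square in Eq. (16):
$$
\alpha'^2\ge2x\alpha'\sin\alpha-x^2\sin^2\alpha .
$$
The first term on the right integrates to $1-\sigma_0=\rho_0(1+k)/2$. The second combines with $\sin^2\alpha$ into $\rho_0(1-x)(1+kx)(1-x^2)$. Define
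$$
\nu(x)=-\frac d{dx}\left[(1-x)(1+kx)(1-x^2)\right]=(1-k)\nu_0+k\nu_1,
$$
where $\nu_0=(1-x)(1+3x)$ and $\nu_1=4x(1-x^2)$. Both are nonnegative and have unit integral on $[0,1]$.

Since $\alpha_*$ is monotone, $\zeta=\ln(r/\xi)$ is a function of $x$. We integrate by parts, using Eq. (15) for the boundary terms, and then minimize over $\zeta$ at each $x$:
$$
c\ge\frac{1+k}2+\int_0^1\left(xe^{2\zeta}-\nu\zeta\right)dx\ge1+\frac k2-\frac12\int_0^1\nu\ln\frac\nu{2x}\,dx. \tag{34}
$$
The last integral is convex in $\nu$. It equals $\frac{37}{27}\ln2-\frac7{18}$ for $\nu_0$ and $\ln2-\frac12$ for $\nu_1$. Hence
$$
c\ge1+\frac k2-\frac{1-k}2\left(\frac{37}{27}\ln2-\frac7{18}\right)-\frac k2\left(\ln2-\frac12\right)\ge0.719+0.683\,k .
$$
This completes the proof of Result 2.

For $\mu\le1.2\,m$ one has $k<0.181$, and the interval in Eq. (4) is narrower than $0.065$. As a check, for $k\to0$ the energy reduces to the Gross–Pitaevskii one, with healing length $\xi/\sqrt2$. Its numerically known constant [15] corresponds to $c=\ln(1.46\sqrt2)\simeq0.73$, which lies inside the interval.

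## VII. Conclusion

At every constant $\mu_I>m_\pi$, leading order $\chi$PT has a unit vortex that solves the field equations and saturates a sharp bound, Eq. (26), valid for all $SU(2)$ fields. It replaces the tuned BPS configurations of Ref. [6]. Its core size $\xi$ diverges at the onset of condensation, so in that regime even the core lies within the range of the derivative expansion.

The critical frequency is given by Eq. (3), including the constant under the logarithm. At that frequency, in a large system, the angular momentum per unit isospin jumps from $0$ to $1$. Both statements could be compared with lattice simulations in a rotating frame.

The results concern the classical leading order theory with a free wall. The frequency $\Omega_c$ is the equilibrium threshold, and we have not studied the barrier to vortex entry. The remainder in Eq. (3) vanishes at fixed $\mu_I/m_\pi$, but we have not bounded its rate. When $R$ is only a few times $\xi$, what is guaranteed is Eq. (28).

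## Appendix

We show that $|\mathcal J|\le C\sqrt\varepsilon\,e$ when $e$ is small. Divide the circles about the origin into three classes.

1. **Radius $s\le\varepsilon$.** A Fourier expansion gives $|\oint\mathrm{Im}(\bar v\,\partial_\varphi v)\,d\varphi|\le\oint|\partial_\varphi v|^2d\varphi$. These circles contribute $O(\varepsilon^2e)$.

2. **Radius $s>\varepsilon$, with $|v|<1/2$ somewhere.** Along an arc of length $\varepsilon$ from such a point, either $|v|\le3/4$ throughout or $|v|$ changes by at least $1/4$. In both cases the line integral of the density in Eq. (29) is at least $1/(C\varepsilon)$. These radii therefore fill a set of length at most $C\varepsilon e$. By the Cauchy–Schwarz inequality they contribute $O(\sqrt\varepsilon\,e)$.

3. **All other circles.** Their winding vanishes. Otherwise $v$ would cover the disc $|v|<1/2$, giving $\int|\nabla v|^2\ge2\int|\det\nabla v|\ge\pi/2$, which is impossible for small $e$. Hence $\oint|v|^2\Phi_\varphi\,d\varphi=\oint(|v|^2-1)\Phi_\varphi\,d\varphi$. These circles contribute at most $C\|1-|v|^2\|_2\|\nabla v\|_2=O(\varepsilon e)$.

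Adding the three contributions proves the estimate.
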